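\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\Slag}{S_\lag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Lagrangian regularity on resonant tori]{All-or-nothing Lagrangian regularity on resonant invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
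Let $P$ be a semiclassical pseudodifferential operator with completely
integrable principal symbol and vanishing subprincipal symbol, and let
$\lag$ be an invariant torus of any dimension and with any resonances.  We
find the necessary and sufficient condition on the frequencies and the
Hessian at $\lag$ under which, for all such operators, Lagrangian
regularity of a quasimode at one point of $\lag$ implies regularity on all
of $\lag$.  Regularity of order $k$ spreads in this way for quasimodes of
order $h^{k+2}$, and this order is optimal.  For quasimodes of lower order,
down to $h^{k+1}$, we show that the sets on which regularity can fail on a
nondegenerate torus are exactly the closed unions of invariant subtori of
dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $u$ is a quasimode of a semiclassical operator $P$ whose
classical flow is completely integrable, and that $\lag$ is an invariant
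$n$-torus in the characteristic set.  The points of $\lag$ at which $u$ has
Lagrangian regularity of order $k$ form an open, flow-invariant set.  When
the frequencies are rationally independent, this set must therefore be
empty or all of $\lag$.  We determine here when the same alternative holds
on a \emph{resonant} torus, which has many invariant open subsets.

The question goes back to Wunsch \cite{W08}.  For $O(h^{k+1})$ quasimodes
and isoenergetically nondegenerate rational tori, he proved that regularity
on a thin hollow tube about a closed orbit extends to the orbit, and that
the alternative holds if $n=2$.  Vasy and Wunsch \cite{VW} explained this
by the propagation of a second wavefront set along two flows, and asserted
the alternative in all dimensions.  Their erratum \cite{VWe} withdraws that
assertion for $n\geq3$ and replaces it by partial results.  The analogous
alternative for the semiclassical wavefront set was proved in \cite{W12}
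for quasi-convex systems with $n=2$.  For Schr\"odinger operators on flat
tori it follows from the observability estimates of Burq--Zworski
\cite{BZ} and, in every dimension, Anantharaman--Maci\`a \cite{AM}.
Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AFM} extended the latter
work to integrable Hamiltonians with definite Hessian, and under certain
weaker sufficient conditions.  They also showed by example that
isoenergetic nondegeneracy does not prevent concentration when $n=3$.

Our criterion involves the Hessian $q$ of the Hamiltonian in action
variables, restricted to the span of the integer resonances.  The
alternative holds if $q$ vanishes at no nonzero resonance and, in addition,
this restriction is definite, or it has rank one, or $n=3$.  This is
Theorem~\ref{thm:A}.  In \emph{every} other case there is a self-adjoint
counterexample (Theorem~\ref{thm:B}).  Theorem~\ref{thm:A} requires one
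more power of $h$ than \cite{W08}.  Theorem~\ref{thm:C} shows that no part
of this power can be saved, and lists all the sets that can carry
Lagrangian regularity under the hypotheses of \cite{W08}.

\begin{example}
Take $M=\TT^3$, $P=h^2(|D|^2+V(x))-1$ with $V$ smooth, and
$\lag=\{\xi=(0,0,1)\}$.  Regularity along $\lag$ means Sobolev regularity,
uniform in $h$, of $e^{-ix_3/h}u$, after $u$ has been localized to
semiclassical frequencies near $(0,0,1)$.  Theorem~\ref{thm:A} says that if
$Pu=O(h^{k+2})$, then such an $H^k$ bound on any one open set gives an
$H^k$ bound on $\TT^3$.  Now let $V=0$ and
$$
u=Ca^{-k}e^{i(ax_2+bx_3)}g(x_1),\qquad h=(a^2+b^2)^{-1/2},
$$
with $g$ a bump function and $a,b$ positive integers.  As $h\to0$, let
$ha\to0$ and $C\to\infty$, both very slowly.  Then
$Pu=O(C(ha)^{-k}h^{k+2})$, which is as close to $O(h^{k+2})$ as we like,
but regularity of order $k$ holds only for $x_1\notin\supp g$.
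\end{example}

The proof of Theorem~\ref{thm:A} rests on an observability estimate,
Proposition~\ref{prop:obs}.  For self-adjoint operators with definite
Hessian, estimates of this kind are due to \cite{AM,AFM}, as is the role of
Schr\"odinger operators on quotient tori.  In place of their two-microlocal
measures we use one translation in frequency, chosen by the pigeonhole
principle.  This device is borrowed from the theory of limit operators
\cite{RRS}, and it reduces the estimate directly to unique continuation.
The hardest case of Theorem~\ref{thm:B} requires a counterexample to unique
continuation for an equation of Schr\"odinger type with a \emph{real}
smooth potential.  Local examples with complex potentials were given by
Lascar--Zuily \cite{LZ}.  We use the classical method of superposing modes
in shrinking layers (see \cite[\S13.6]{Hor} and, for layers about a
cylinder, \cite{Ku}), with a correction that makes the potential real.  A
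real example of similar geometry for the wave equation was recently found
by Liao--L\"u--Zhang \cite{LLZ}.

\section{Lagrangian regularity}
We refer to \cite{Zw} for the semiclassical calculus.  Operators are
properly supported and act on half-densities on a manifold $M^n$,
$n\geq2$.  The family $u=u_h$ is bounded in $L^2$ as $h\downarrow0$,
possibly along a sequence.  Unmarked norms, and estimates such as
$Pu=O(h^N)$, refer to $L^2$.  Throughout, $k\geq1$ is an integer.

\begin{definition}[\cite{W08}]
Let $\lag\subset T^*M$ be Lagrangian.  The set $\Slag^k(u)$ consists of the
points of $\lag$ having a neighborhood $O\subset T^*M$ such that
$$
h^{-l}A_1\cdots A_lu=O(1)
$$
whenever $l\leq k$ and the $A_i\in\Psi_h(M)$ are microsupported in $O$,
with principal symbols vanishing on $\lag$.
\end{definition}

By Egorov's theorem this notion is invariant under elliptic Fourier
integral operators.  It suffices to test with operators whose symbols
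define $\lag$ \cite[\S2]{W08}.  For the zero section of $T^*\TT^n$, where
$\TT^n=\RR^n/2\pi\ZZ^n$, we may use the $hD_j$.  Thus, writing
$B_\ep=\{|\xi|<\ep\}$, we have $x_0\in\Slag^k(v)$ if and only if for some
$\ep>0$
\begin{equation}\label{model}
\norm{\chi\,\phi(hD)v}_{H^k}=O(1)
\end{equation}
for all $\phi\in C_c^\infty(B_\ep)$ and all smooth $\chi$ supported within
$\ep$ of $x_0$.  The \emph{spectrum} of a function on $\TT^n$ will mean the
support of its Fourier transform.

\section{Integrable flow}
Let $P\in\Psi_h(M)$ have real principal symbol $p$ and vanishing
subprincipal symbol; it need not be self-adjoint.  Let $\lag\subset\{p=0\}$
be an invariant torus near which there are action-angle variables
$(I,\theta)$.  We normalize these so that $\lag=\{I=0\}\cong\TT^n$, and
write
$$
p=\omega\cdot I+q(I)+O(|I|^3),\qquad\omega\neq0,
$$
where $q$ is a quadratic form, with polarization $q(\cdot,\cdot)$.  We
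consider quasimodes
\begin{equation}\label{quasi}
(P-hc)u=O(h^N),
\end{equation}
where $c=c(h)$ is real and bounded.

The torus is isoenergetically \emph{nondegenerate} if $q|_{\omega^\perp}$
is nondegenerate.  Equivalently,
\begin{equation}\label{Phi}
\Phi:I\mapsto\big(p(I),\,dp(I)|_{\omega^\perp}\big)
\end{equation}
is a local diffeomorphism at $0$; note that $\Phi(0)=0$.  We assume this
only in Theorem~\ref{thm:C}.  The lattice of resonances and its span are
$$
\Lambda=\{m\in\ZZ^n:\omega\cdot m=0\},\qquad E=\operatorname{span}_\RR\Lambda.
$$

\begin{definition}
The pair $(\omega,q)$ is \emph{anisotropic} if $q(m)\neq0$ for all
$m\in\Lambda\setminus\{0\}$.  It is \emph{rigid} if it is anisotropic and
$q|_E$ is definite or has rank one; we count the case $\Lambda=0$ as rigid.
It is \emph{exceptional} if it is anisotropic, $n=3$, and $q|_E$ is
indefinite.
\end{definition}

\begin{maintheorem}\label{thm:A}
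If $(\omega,q)$ is rigid or exceptional and \eqref{quasi} holds with
$N=k+2$, then $\Slag^k(u)=\emptyset$ or $\Slag^k(u)=\lag$.

If $(\omega,q)$ is rigid and \eqref{quasi} holds for all $N$, then
$\WF_h(u)$ either contains $\lag$ or is disjoint from it.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $\omega\neq0$ and $q$ be given, with $(\omega,q)$ not rigid.  There are
a self-adjoint operator $P=p(hD)+h^2V(x)$ on $\TT^n$, with
$p(\xi)=\omega\cdot\xi+q(\xi)+O(|\xi|^3)$, and a family $u$ with
$Pu=O(h^\infty)$, such that $Z=\WF_h(u)$ is a nonempty proper subset of the
zero section $\lag$.  If $(\omega,q)$ is not exceptional either, we can
arrange that $\Slag^k(u)=\lag\setminus Z$ for every $k\geq1$.
\end{maintheorem}

Thus both hypotheses of Theorem~\ref{thm:A} are necessary and sufficient as
conditions on $(\omega,q)$.  (A particular operator may of course behave
better than its pair $(\omega,q)$ guarantees.)  On a nondegenerate rational
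torus, the setting of \cite{W08}, we have $E=\omega^\perp$.  There the
condition for Lagrangian regularity is automatic if $n=2$, is anisotropy if
$n=3$, and is quasi-convexity (definiteness of $q|_{\omega^\perp}$) if
$n\geq4$.

By an \emph{invariant subtorus} we mean a translate of a closed connected
subgroup of $\TT^n$ to which $\omega$ is tangent.

\begin{maintheorem}\label{thm:C}
Let $\lag$ be nondegenerate.
\begin{enumerate}
\item[(i)] If \eqref{quasi} holds with $N=k+1$, then
$\lag\setminus\Slag^k(u)$ is a closed union of invariant subtori of
dimension at least two.
\item[(ii)] Let $Z$ be any closed union of such subtori, and let
$\gamma(h)\to\infty$ as $h\to0$.  Then there are $u$ and a bounded real
$c(h)$ with
$$
(P-hc)u=O(\gamma(h)h^{k+2}),\qquad\lag\setminus\Slag^k(u)=Z.
$$
\end{enumerate}
\end{maintheorem}

If $n\geq3$ and $\Lambda\neq0$, there is an invariant subtorus of dimension
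$n-1\geq2$.  So (ii) shows that the order $k+2$ in Theorem~\ref{thm:A} is
optimal for every $P$ and every nondegenerate resonant torus with $n\geq3$.

Part (i) is a finite-order form of the propagation along two flows found in
\cite{VW,VWe}; we prove it because the exact order matters here.  It
contains the main theorem of \cite{W08}.  Indeed, let $K\subset O\subset\lag$
with $K$ compact, $O$ open and $O\setminus K\subset\Slag^k(u)$.  A subtorus
in $\lag\setminus\Slag^k(u)$ that meets $K$ lies in $K$, by connectedness.
Hence $K\subset\Slag^k(u)$ as soon as $K$ contains no invariant subtorus of
dimension at least two, as is the case for a thin tube about a closed
orbit.

\begin{example}
It is not enough for the subprincipal symbol to vanish on $\lag$ (compare
the magnetic obstruction in \cite{LNS}).  On $\TT^3$ let
$$
P=hD_3+h^2(D_1^2+D_2^2)+h^2(1-\cos x_2)D_1,
$$
for which the zero section is rigid.  For integers $\lambda\to\infty$, let
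$g_\lambda$ be the normalized ground state of $D_2^2+\lambda(1-\cos x_2)$,
with eigenvalue $e_\lambda$.  Then $u=e^{i(\lambda x_1-x_3)}g_\lambda(x_2)$
solves $Pu=0$ for $h=(\lambda^2+e_\lambda)^{-1}$.  Since $g_\lambda$ is
$O(h^\infty)$ away from $x_2=0$, we have $\Slag^k(u)=\{x_2\neq0\}$.
\end{example}

\section{Normal form}
For $\kappa\in[0,1)^n$ let $L^2_\kappa$ be the space of Floquet-periodic
functions $\sum\hat v(\eta)e^{i\eta\cdot x}$, $\eta\in\ZZ^n+\kappa$.  We
use the following standard reduction; see \cite[Theorem~2.4]{HS} and, for
its use in the present smooth setting, \cite[\S3.2]{W12}.  There are
$\kappa=\kappa(h)$ and a Fourier integral operator
$U:L^2(M)\to L^2_\kappa$ which quantizes $(x,\xi)=(\theta,I)$, is
microlocally unitary near $\lag$, and transforms Weyl symbols there by
composition with this map, modulo $O(h^2)$.

Since the subprincipal symbol vanishes, $U$ microlocally conjugates $P-hc$
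to $h^2L$, where
$$
L=F(D)+R,\qquad F(\eta)=h^{-2}\big(p(h\eta)-hc\big),\qquad R=r(x,hD;h).
$$
Here $p\in C_c^\infty(\RR^n)$ is real, $r$ is bounded in $C^\infty$ and has
fixed compact support, and we use the left quantization.  Put $v=Uu$.  Then
$\Slag^k(u)$ is described by \eqref{model}, and \eqref{quasi} gives, for
some $\ep_0>0$,
\begin{equation}\label{Lv}
\phi(hD)Lv=O(h^{N-2}),\qquad\phi\in C_c^\infty(B_{\ep_0}).
\end{equation}
As symbols in $(x,\eta)$, both $r(x,h\eta;h)$ and $\phi(h\eta)$ are bounded
in $S^0_{1,0}$.  The ordinary pseudodifferential calculus therefore applies
to $R$ and $\phi(hD)$, uniformly in $h$ and $\kappa$.

\section{Unique continuation}
The rank one case of the next lemma is essentially unique continuation for
the Schr\"odinger equation in one space dimension, which is known
\cite{Is}.  We give a proof since we need distributional solutions and
extra parameters.

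\begin{lemma}\label{lem:uc}
Let $\Gamma\subset\ZZ^n$ be a subgroup.  Suppose that $q$ has no zeros in
$\Gamma\setminus\{0\}$ and is definite or of rank one on the span of
$\Gamma$.  Let $b\in\RR^n$, and let $V\in C^\infty(\TT^n;\mathbb C)$ and
$G\in\mathcal D'(\TT^n)$ have spectrum in $\Gamma$.  If
$(q(D)+b\cdot D+V)G=0$ and $G$ vanishes on a nonempty open set, then $G=0$.
\end{lemma}

\begin{proof}
If $\Gamma=0$, then $G$ is constant.  Otherwise, choose a basis $m_i$ of
$\Gamma$ and use the variables $m_i\cdot x$ to reduce to $\Gamma=\ZZ^d$ on
$\TT^d$.  If $q$ is definite, the claim follows from elliptic regularity
and unique continuation \cite[Theorem~17.2.6]{Hor}.

If $q(\xi)=\pm(\ell\cdot\xi)^2$, then $\ell\cdot m\neq0$ for
$m\in\ZZ^d\setminus\{0\}$, so lines in the direction $\ell$ are dense.  It
suffices to show that $\supp G$ is a union of such lines.  Lift to $\RR^d$
and take linear coordinates $(t,z)$ with $\pa_t=\ell\cdot\nabla$.
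Multiplying $G$ by an exponential in $t$ removes the $D_t$ term and leaves
an equation
$$
(L_0+V)G=0,\qquad L_0=D_t^2+b'\cdot D_z,\quad b'\text{ real}.
$$
Suppose $G=0$ for $|t-t_0|<\delta$, $|z|<\delta$, where $t_0>1$.  We show
that $G=0$ near $(1,0)$; up to translation and reflection, this is the
claim.

Let $\varphi=t^2/2-K|z|^2$.  Then
$L_\tau=e^{\tau\varphi}L_0e^{-\tau\varphi}=A+iB$, with
$$
A=D_t^2-\tau^2t^2+b'\cdot D_z,\qquad B=\tau(tD_t+D_tt)-2K\tau\,b'\cdot z,
$$
and $i[A,B]=4\tau D_t^2+4\tau^3t^2-2K\tau|b'|^2$.  Hence
$\tau^{3/2}\norm w\leq C\norm{L_\tau w}$ for large $\tau$ and Schwartz
functions $w$ supported in $t\geq1/2$.  Cut $V$ off outside a large compact
set.  For any $s$, the operator
$\ang{D_z}^{-s}(L_\tau+V)\ang{D_z}^s-L_\tau$ is $O(\tau)$ on $L^2$.
Writing $\norm w_{(s)}=\norm{\ang{D_z}^{-s}w}$, we conclude that for large
$\tau$
\begin{equation}\label{carleman}
\tau^{3/2}\norm w_{(s)}\leq C\norm{(L_\tau+V)w}_{(s)}.
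\end{equation}

By partial hypoellipticity \cite[Theorem~4.4.8]{Hor}, $G$ is locally a
$C^2$ function of $t$ with values in $H^{1-s}_z$, for large $s$.  By
density, \eqref{carleman} then applies to $w=e^{\tau\varphi}\chi G$, where
$\chi$ is supported in $(1/2,t_0+\delta)\times\{|z|<\delta\}$ and equals
$1$ on $[3/4,t_0]\times\{|z|\leq\delta/2\}$.  On the support of
$[L_0,\chi]G$ we have $t\leq3/4$ or $|z|\geq\delta/2$, so
$\varphi\leq9/32$ there if $K$ is large.  Therefore
$\norm{e^{\tau\varphi}\chi G}_{(s)}=O(e^{\tau/3})$.  Pair with
$e^{-\tau\varphi}f$ for $f\in C_c^\infty(\{\varphi>2/5\})$ and let
$\tau\to\infty$.  This gives $\chi G=0$ on $\{\varphi>2/5\}$, which is a
neighborhood of $(1,0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}
\begin{proposition}\label{prop:obs}
Let $(\omega,q)$ be rigid or exceptional, and let
$0\not\equiv\chi\in C^\infty(\TT^n)$.  There are $C,\ep>0$ such that for
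$h<\ep$ and all $w\in L^2_\kappa$ with spectrum in $\{|\eta|\leq\ep/h\}$,
\begin{equation}\label{obs}
\norm w\leq C\big(\norm{\chi w}+\norm{Lw}+\norm{\ang D^{-1}w}\big).
\end{equation}
In the rigid case the last term may be omitted.
\end{proposition}

\begin{proof}
If not, there are $h_j\to0$ and $w_j$ with spectrum in
$\{|h_j\eta|\leq1/j\}$ such that
$$
\sum_\eta|\hat w_j(\eta)|^2=1,\qquad\sum_A\norm{Aw_j}^2\leq j^{-2}.
$$
Here $A$ runs over $\chi$, $L$ and, in the exceptional case only,
$\ang D^{-1}$; we normalize the measure on $\TT^n$ to have mass one.  For
any $f\in L^2_\kappa$,
$$
\sum_{\eta\in\ZZ^n+\kappa}\norm{e^{-i\eta\cdot x}f}_{H^{-n}}^2=C_n\norm f^2,
\qquad C_n=\sum_{m\in\ZZ^n}\ang m^{-2n}.
$$
Comparing sums over $\eta$, we find $\eta_j$ in the spectrum of $w_j$ with
\begin{equation}\label{pigeon}
\norm{e^{-i\eta_j\cdot x}w_j}_{H^{-n}}^2
+j^2\sum_A\norm{e^{-i\eta_j\cdot x}Aw_j}_{H^{-n}}^2
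\leq2C_n|\hat w_j(\eta_j)|^2.
\end{equation}
Note that $h_j\eta_j\to0$.  In the exceptional case, the zeroth Fourier
coefficient of the term with $A=\ang D^{-1}$ shows that
$|\eta_j|\to\infty$.

The periodic functions $G_j=e^{-i\eta_j\cdot x}w_j/\hat w_j(\eta_j)$ are
bounded in $H^{-n}$ and have $\hat G_j(0)=1$.  Pass to a subsequence along
which $G_j\to G$ weakly and $r(\cdot,\cdot\,;h_j)$ converges in $C^\infty$,
and let $V(x)=\lim r(x,0;h_j)$.  Then $\hat G(0)=1$, and $\chi G=0$ by
\eqref{pigeon}.  Also by \eqref{pigeon}, for each $m\in\ZZ^n$,
$$
F(\eta_j+m)\hat G_j(m)
+\sum_{m'}\hat r\big(m-m',h_j(\eta_j+m');h_j\big)\hat G_j(m')\to0.
$$
The sum tends to $\widehat{VG}(m)$ by dominated convergence, since
$|\hat G_j(m')|\leq C\ang{m'}^n$ and $\hat r$ decays rapidly in its first
argument.  By Taylor's formula,
\begin{equation}\label{limit}
\big(a_j+b_j\cdot m+q(m)+o(1)\big)\hat G_j(m)\to-\widehat{VG}(m),
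\end{equation}
where $a_j=F(\eta_j)$ and $b_j=h_j^{-1}\nabla p(h_j\eta_j)$.

Taking $m=0$ shows that $a_j$ has a finite limit $a$.  Along a further
subsequence, $b_j\cdot m$ converges in $[-\infty,\infty]$ for every $m$.
The $m$ with finite limit form a group $\Gamma$, on which the limit equals
$b\cdot m$ for some $b\in\RR^n$.  Since $h_jb_j\to\omega$, we have
$\Gamma\subset\Lambda$.  For $m\notin\Gamma$, \eqref{limit} forces
$\hat G(m)=0$.  For $m\in\Gamma$, it then says that
$$
\big(q(D)+b\cdot D+a+V_\Gamma\big)G=0,\qquad
V_\Gamma=\sum_{m\in\Gamma}\hat V(m)e^{im\cdot x}.
$$

In the rigid case Lemma~\ref{lem:uc} applies to $\Gamma$ and gives $G=0$, a
contradiction.  It also applies in the exceptional case if $\Gamma$ has
rank at most one.  There remains the exceptional case with $\Gamma$ of rank
two.  Then $\Gamma$ spans $\omega^\perp$, so $\Phi(h_j\eta_j)=O(h_j)$, with
$\Phi$ as in \eqref{Phi}.  An indefinite binary form is nondegenerate, so
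$\Phi$ is a local diffeomorphism and $\eta_j=O(1)$.  This contradicts
$|\eta_j|\to\infty$.
\end{proof}

We now prove the theorem.  If $\Slag^k(u)\neq\emptyset$, there are
$\chi\not\equiv0$ and $\ep>0$ such that \eqref{model} holds for all
$\phi\in C_c^\infty(B_\ep)$.  Shrink $\ep$ so that \eqref{Lv} and
\eqref{obs} apply.  We show by induction on $l\leq k$ that $\phi(hD)v$ is
bounded in $H^l$ for all such $\phi$.  This is clear for $l=0$.

Let $A=\ang D^l\phi(hD)$ and $w=Av$.  Choose
$\tilde\phi\in C_c^\infty(B_\ep)$ equal to $1$ near $\supp\phi$.  Since $A$
commutes with $F(D)$,
\begin{align*}
Lw&=ALv+[R,A]\tilde\phi(hD)v+O(h^\infty),\\
\chi w&=\ang D^l\chi\phi(hD)v+[\chi,\ang D^l]\phi(hD)v.
\end{align*}
By \eqref{Lv}, $ALv=O(h^{k-l})$.  The first term in $\chi w$ is bounded by
hypothesis.  The two commutators are of order $l-1$, uniformly in $h$, so
their contributions are bounded by the inductive assumption, as is
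$\ang D^{-1}w$.  Now \eqref{obs} shows that $w$ is bounded.  The case $l=k$
gives $\Slag^k(u)=\lag$.

For the second assertion, suppose that some point of $\lag$ is not in
$\WF_h(u)$.  Then $\chi\phi(hD)v=O(h^\infty)$ for some $\chi\not\equiv0$
and all $\phi\in C_c^\infty(B_\ep)$, if $\ep$ is small.  Apply \eqref{obs},
without its last term, to $w=\phi(hD)v$.  Since $[R,\phi(hD)]=O(h)$, we get
$$
\norm{\phi(hD)v}\leq Ch\norm{\tilde\phi(hD)v}+O(h^\infty).
$$
By induction $\phi(hD)v=O(h^\infty)$ for all such $\phi$, so $\WF_h(u)$
does not meet $\lag$.\qed

\section{Potential construction}
Here we show that unique continuation fails outside the cases covered by
Lemma~\ref{lem:uc}.  A \emph{gap solution} for a subgroup
$\Gamma\subset\ZZ^n$ will mean a triple $(g,V,b)$ in which $b\in\RR^n$, the
functions $g,V\in C^\infty(\TT^n)$ have spectrum in $\Gamma$, $V$ is real,
and
$$
(q(D)+b\cdot D+V)g=0,\qquad\emptyset\neq\supp g\neq\TT^n.
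$$

\begin{lemma}\label{lem:indef}
If $\Gamma$ has rank two and $q$ is indefinite on its span, then there is a
gap solution for $\Gamma$ with $b=0$.
\end{lemma}

\begin{proof}
We may work on $\TT^2$.  Near the origin take linear coordinates $y_\pm$ in
which $q(D)=\pa_{y_+}\pa_{y_-}$.  Let $f\geq0$ be smooth and vanish exactly
on a small interval $[-\delta,\delta]$.  Let $0\leq\chi\leq1$ be supported
in the chart and equal $1$ near the square $[-\delta,\delta]^2$.  Then
$$
g=\chi\cdot\big(f(y_+)+f(y_-)\big)+1-\chi
$$
vanishes exactly on the square, and $q(D)g=0$ near the square.  Set
$V=-q(D)g/g$ off the square and $V=0$ on it.
\end{proof}

\begin{proposition}\label{prop:semi}
If $q|_E$ is semidefinite, degenerate, and of rank at least two, then there
is a gap solution for $\Lambda$.
\end{proposition}

The rest of this section contains the proof.  We may assume $q|_E\geq0$.
Fix $\zeta\neq0$ in the kernel of $q|_E$.  Fix also a plane $E_2$, spanned
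by two vectors of $\Lambda$, on which $q$ is positive definite.  Decompose
$m\in E$ as $m'+m''$, with $m'\in E_2$ and $q(m'',E_2)=0$.  Choose $b$ with
$b\cdot E_2=0$ and $b\cdot\zeta=-1$, and put $L_0=q(D)+b\cdot D$.

If $e_1,e_2$ is a $q$-orthonormal basis of $E_2$, then
$y=(e_1\cdot x,e_2\cdot x)$ maps $\TT^n$ onto a flat two-torus.  After
multiplying $q$ by a positive constant, which is harmless, we may assume
that the disc $|y|<2$ embeds in this torus.  Let $(r,\vartheta)$ be polar
coordinates on the disc.  Over the punctured disc define, for $m\in\Lambda$
and $\ell\in\ZZ$,
$$
\Theta_{m,\ell}=\exp i(m\cdot x-m'\cdot y+\ell\vartheta),
$$
where $m'$ is written in the basis $e_1,e_2$.  Locally this is a constant
multiple of $e^{im''\cdot x+i\ell\vartheta}$, so
\begin{equation}\label{mode}
\begin{gathered}
L_0\big(\Theta_{m,\ell}\,r^{-1/2}f(r)\big)
=\Theta_{m,\ell}\,r^{-1/2}(-f''+W_{m,\ell}f),\\
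W_{m,\ell}=(\ell^2-\tfrac14)r^{-2}+q(m'')+b\cdot m.
\end{gathered}
\end{equation}
A \emph{mode} is a function $\Theta_{m,\ell}r^{-1/2}f$ with $f>0$ and
$f''=W_{m,\ell}f$.  All the functions that we construct are invariant under
translation by $E^\perp$, and so have spectrum in $\Lambda$.

A family depending on a large parameter $j$ is \emph{tempered} if it and
each of its derivatives is polynomially bounded in $j$.  It is
\emph{negligible} if these are all $O(j^{-\infty})$.

\begin{lemma}\label{lem:switch}
Let $J\subset[1/2,1]$ be an interval of length comparable to $j^{-2}$.  Let
$u^\pm=\Theta^\pm r^{-1/2}f^\pm$ be modes on $\{r\in J\}$, with tempered
indices $(m^\pm,\ell^\pm)$ and tempered $(\log f^\pm)'$.  Suppose that
$f^+=f^-$ at the midpoint of $J$, and that on $J$
$$
\big(\log(f^+/f^-)\big)'\geq j^3/4,\qquad
|W^+-W^-|\leq(\ell^+-\ell^-)^2-1.
$$
Then for large $j$ there are a real negligible $V$ and a solution of
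$(L_0+V)g=0$ on $\{r\in J\}$ with the following properties: $V=0$ near both
ends, $g=u^+$ near the outer end, $g=u^-$ near the inner end, and
$g/\sup_J(f^++f^-)$ is tempered.
\end{lemma}

\begin{proof}
On the middle third of $J$ take $g=u^++u^-$ and $V=0$.  On the outer third
$f^-/f^+\leq e^{-\delta j}$ for some $\delta>0$, so this ratio is
negligible.  We remove $u^-$ there.  The same argument, with the two modes
exchanged, removes $u^+$ on the inner third.

Write $e^{i\sigma}=\Theta^-/\Theta^+$.  Since $W_{m,\ell}$ is a quadratic
polynomial in $(m,\ell)$, expansion in Fourier series and \eqref{mode}
give, for $G(r,\sigma)$ of period $2\pi$ in $\sigma$,
$$
L_0(\Theta^+r^{-1/2}G)=\Theta^+r^{-1/2}(-\pa_r^2+W^++AD_\sigma+BD_\sigma^2)G.
$$
Here $A(r)$ and $B(r)$ are real and tempered, $B\geq(\ell^+-\ell^-)^2$, and
$A+B=W^--W^+$.  In particular $A\leq-1$.

Take $g=u^+e^{\alpha+i\beta}$ with $\alpha(r,\sigma)$ and $\beta(r,\sigma)$
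real, and let $\mu=(\log f^+)'$.  With $\psi=\alpha+i\beta$, the potential
$V=-L_0g/g$ is
$$
V=\psi_{rr}+\psi_r^2+2\mu\psi_r+iA\psi_\sigma+B(\psi_{\sigma\sigma}+\psi_\sigma^2).
$$
It is real if and only if
\begin{equation}\label{transport}
(A+2B\beta_\sigma)\alpha_\sigma+2\beta_r\alpha_r
=-(\beta_{rr}+2\mu\beta_r+B\beta_{\sigma\sigma}).
\end{equation}
The exact solution $u^++u^-$ corresponds to
$\alpha_0+i\beta_0=\log(1+e^{i\sigma}f^-/f^+)$.  This is negligible and
satisfies \eqref{transport}, and $\beta_0$ is odd in $\sigma$.

Divide the outer third of $J$ into three equal pieces.  Let $\chi(r)$ be a
tempered cutoff equal to $1$ on the inner piece and $0$ on the outer piece.
Set $\beta=\chi\beta_0$, and solve \eqref{transport} for $\alpha$ with
$\alpha(r,0)=\chi(r)\alpha_0(r,0)$.  The characteristic equations are
$$
\frac{dr}{d\sigma}=\frac{2\beta_r}{A+2B\beta_\sigma},\qquad
\frac{d\alpha}{d\sigma}
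=-\frac{\beta_{rr}+2\mu\beta_r+B\beta_{\sigma\sigma}}{A+2B\beta_\sigma}.
$$
Their right sides are negligible, and are odd and $2\pi$-periodic in
$\sigma$.  Each solution is therefore even in $\sigma$.  It thus takes the
same value at $\pm\pi$, and so is periodic.  Moreover the flow for
$|\sigma|\leq\pi$ differs negligibly from the identity.  Hence $\alpha$ is
smooth, periodic and negligible on a slightly shortened interval in $r$.
By uniqueness it equals $\alpha_0$ near the inner end of that interval and
$0$ near the outer end, and we extend it accordingly.  The resulting $g$
and $V$ have the stated properties.
\end{proof}

Now let
$$
s_j=2-1/j,\qquad r_j=s_j^{-1/2},\qquad J_j=[r_{j+1},r_j].
$$
The intervals $J_j$ have length comparable to $j^{-2}$ and accumulate at
$2^{-1/2}$.  Take $\ell_j=j^4$, and take $m_j\in\Lambda$ at bounded
distance from $j^8s_{j-2}\zeta$.  Then $q(m_j'')=O(1)$, so the
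corresponding coefficient in \eqref{mode} is
$$
W_j=j^8(r^{-2}-s_{j-2})+O(1).
$$
On $J_{j-1}\cup J_j$ we have $(1-o(1))j^6\leq W_j\leq(3+o(1))j^6$ and
$W_j'/W_j=O(j^2)$.  On $J_j$ we have $W_j-W_{j+1}=(1+o(1))j^6$.

If $f''=W_jf$, then $z=f'/(f\sqrt{W_j})$ satisfies
$$
z'=\sqrt{W_j}\,(1-z^2)-zW_j'/(2W_j).
$$
For a large constant $C$, the interval $|z-1|\leq C/j$ is thus invariant as
$r$ increases, and $|z+1|\leq C/j$ is invariant as $r$ decreases.  We
obtain positive solutions $f_j,\tilde f_j$ on $J_{j-1}\cup J_j$ with
$$
(\log f_j)'=(1+O(1/j))\sqrt{W_j},\qquad
(\log\tilde f_j)'=-(1+O(1/j))\sqrt{W_j}.
$$
These logarithmic derivatives are tempered, by the Riccati equation
$\mu'=W_j-\mu^2$.  Let $\Theta_j=\Theta_{m_j,\ell_j}$ and
$u_j=\Theta_jr^{-1/2}f_j$.

Fix a large $K$, and normalize successively so that $f_{j+1}=f_j$ at the
midpoint of $J_j$, for $j\geq K$.  Since $1/(\sqrt3+\sqrt2)>1/4$ and
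$(\ell_{j+1}-\ell_j)^2\geq16j^6$, Lemma~\ref{lem:switch} applies on $J_j$
with $u^+=u_j$ and $u^-=u_{j+1}$.  The resulting pieces fit together to
give $g$ and $V$ for $2^{-1/2}<r\leq r_K$.  From the midpoint of $J_{j-1}$
to that of $J_j$, the function $f_j$ drops by a factor at least
$e^{\delta j}$, for some $\delta>0$.  Across $J_j$, the functions $f_j$ and
$f_{j+1}$ vary by factors at most $e^{Cj}$.  Hence
$\sup_{J_j}(f_j+f_{j+1})=O(e^{-\delta'j^2})$ for some $\delta'>0$.  So both
$g$ and $V$ are negligible on $J_j$, and they extend smoothly by zero to
$r\leq2^{-1/2}$.

It remains to continue outward.  The constant $1$ is a mode, with $m=0$,
$\ell=0$ and $f=r^{1/2}$.  For large $K$, Lemma~\ref{lem:switch} applies on
$J_{K-1}$ with $u^+=1$ and $u^-=\Theta_Kr^{-1/2}\tilde f_K$, suitably
normalized.  On the two sides of $r=r_K$ we now have the same factor
$\Theta_Kr^{-1/2}$, multiplied by the positive functions $f_K$ and
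$\tilde f_K$.  Near $r_K$ we join these by a smooth $f>0$ and use the real
potential $f''/f-W_K$.  On the rest of $\TT^n$ we set $g=1$ and $V=0$.
This proves Proposition~\ref{prop:semi}.\qed

\section{Proof of Theorem~\ref{thm:B}}
Let $p_0(\xi)=\omega\cdot\xi+q(\xi)$.  In the exceptional case take $g$ and
$V$ from Lemma~\ref{lem:indef} with $\Gamma=\Lambda$.  Then $u=g$ solves
$(p_0(hD)+h^2V)u=0$ and has $\WF_h(u)=\supp g\times\{0\}$.

Suppose now that $(\omega,q)$ is neither rigid nor exceptional.  We claim
that there are a subgroup $\Gamma\subset\Lambda$ with span $E'$, a gap
solution $(g,V,b)$ for $\Gamma$, and a unit vector $\zeta\in\omega^\perp$
with $q(\zeta,E')=0$.  There are three cases.
\begin{enumerate}
\item If $q(m)=0$ for some $m\in\Lambda\setminus\{0\}$, take
$\Gamma=\ZZ m$, $\zeta=m/|m|$, $V=0$, $b=0$, and for $g$ a bump function of
$m\cdot x$.
\item If the pair is anisotropic and $q|_E$ is indefinite, then $n\geq4$.
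Let $\Gamma$ be generated by $m_1,m_2\in\Lambda$ with $q(m_1)>0>q(m_2)$,
and use Lemma~\ref{lem:indef}.  The vector $\zeta$ exists because
$\dim\omega^\perp\geq3$.
\item Otherwise $q|_E$ is semidefinite, degenerate, and of rank at least
two.  Use Proposition~\ref{prop:semi}, with $\zeta$ in the kernel of
$q|_E$.
\end{enumerate}

Choose $\nu$ with $\omega\cdot\nu=1$, and put
$\xi(s)=s\zeta-s^2q(\zeta)\nu$.  For $\xi'\in E'$,
$$
p_0(\xi(s)+\xi')-q(\xi')
=-2s^2q(\zeta)\,q(s\zeta+\xi',\nu)+s^4q(\zeta)^2q(\nu).
$$
If $q(\zeta)=0$, the right side vanishes and we set $p_1=p_0$.  If not,
then $\RR\zeta+E'+\RR\nu$ is a direct sum, so $s$ and $\xi'$ are recovered
from $\xi(s)+\xi'$ by linear maps on $\RR^n$.  The right side then extends
to a polynomial on $\RR^n$ that is $O(|\xi|^3)$, and we subtract this from
$p_0$ to define $p_1$.  In both cases $p_1=p_0+O(|\xi|^3)$ and
$$
p_1(\xi(s)+\xi')=q(\xi'),\qquad\xi'\in E'.
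$$

Let $s_j=4^{-j}$ and $h_j=e^{-1/s_j}$.  Choose $\eta_j\in\ZZ^n$ so that
$\xi_j=h_j\eta_j$ is within $O(h_j)$ of $\xi(s_j)$.  Take a real
$\phi\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and set
$$
p(\xi)=p_1(\xi)+\sum_{j\geq j_0}\phi\Big(\frac{\xi-\xi_j}{s_j}\Big)
\Big(p_1\big(\xi-\xi_j+\xi(s_j)\big)-p_1(\xi)+h_jb\cdot(\xi-\xi_j)\Big).
$$
For large $j_0$ the terms have disjoint supports.  Each derivative of the
$j$th term is $O(s_j^\infty)$, so $p-p_1$ is smooth and flat at $0$.  By
construction,
$$
p\big(h_j(\eta_j+m)\big)=h_j^2\big(q(m)+b\cdot m\big),\qquad
m\in\Gamma,\quad|m|<s_j/(8h_j).
$$
Since $\hat g$ decays rapidly, $u_{h_j}=e^{i\eta_j\cdot x}g$ satisfies
$(p(hD)+h^2V)u=O(h^\infty)$.  As $h_j\eta_j\to0$, its wavefront set is
$\supp g\times\{0\}$.  As $|\eta_j|\to\infty$, the bound \eqref{model}
fails for every $k\geq1$ whenever $\chi g\not\equiv0$ and the frequency
cutoff is $1$ near $0$.  Hence $\Slag^k(u)$ is exactly the complement of
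$\supp g$.\qed

\section{Proof of Theorem~\ref{thm:C}}
We begin with (i).  For $\beta\in C_c^\infty(\RR^n\setminus\{0\})$ write
$\beta_\lambda=\beta(D/\lambda)$.  Call a family $f$ \emph{$s$-regular} at
$(x_0,\zeta)\in\TT^n\times S^{n-1}$ if, for some $\ep>0$,
$$
\int_1^{\ep/h}\norm{\chi\beta_\lambda f}^2\lambda^{2s-1}\,d\lambda=O(1)
$$
for all $\chi$ and $\beta$ supported within $\ep$ of $x_0$ and $\zeta$
respectively.  By \eqref{model} and the Littlewood--Paley description of
$H^k$, we have $x_0\in\Slag^k(u)$ if and only if $v$ is $k$-regular at
$(x_0,\zeta)$ for every $\zeta$.

The family $v$ is $0$-regular everywhere.  By pseudolocality, $Rv$ is
$s$-regular wherever $v$ is.  By \eqref{Lv} with $N=k+1$, $Lv$ is
$(k-1)$-regular everywhere.  Thus, for $1\leq s\leq k$,
\begin{equation}\label{freg}
f=F(D)v\ \text{ is $(s-1)$-regular wherever $v$ is.}
\end{equation}

If $\omega\cdot\zeta\neq0$ and $\ep,h$ are small, then $|F|\geq\lambda$ on
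the support of $\beta(\cdot/\lambda)$, for $\lambda_0\leq\lambda\leq\ep/h$
with $\lambda_0$ fixed.  Hence
$\norm{\beta_\lambda v}\leq\lambda^{-1}\norm{\beta_\lambda f}$.  By
\eqref{freg} and induction, $v$ is $k$-regular on $\TT^n\times\{\zeta\}$.

Now let $\omega\cdot\zeta=0$ and $X=\nabla q(\zeta)$.  Nondegeneracy gives
$X\notin\RR\omega$.  So the closure $T$ of $x_0+\RR\omega+\RR X$ is an
invariant subtorus of dimension at least two.  It suffices to prove that if
$T$ contains a point $x_1\in\Slag^k(u)$, then $v$ is $k$-regular on
$T\times\{\zeta\}$.  Suppose inductively that $v$ is $(s-1)$-regular there,
with $s\leq k$.  Fix $\delta>0$ so small that the defining estimates hold
with order $k$ for $v$ within $6\delta$ of $x_1$, and with order $s-1$ for
$f$ within $6\delta$ of $T$.

Given $x_2\in T$, choose $t_1,t_2$ with $x_1+t_1\omega+t_2X$ within
$\delta$ of $x_2$.  The times at which the linear flow along $\omega$
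returns within $\delta$ of its starting point have bounded gaps.  So for
each $h$ and $\lambda\leq\ep/h$ there is $t=t_2/\lambda+O(h)$ such that
$x_1+t\omega/h+t_2X$ is within $2\delta$ of $x_2$.  In particular
$t\lambda=t_2+O(\ep)$.

For $|t'|\leq|t|$ and $|\eta/\lambda-\zeta|\leq2\ep$ we have
$$
t'\nabla F(\eta)=t'\omega/h+t'\lambda X+O(\ep),\qquad
t'\pa^\alpha F(\eta)=O(\lambda^{1-|\alpha|})\quad(|\alpha|\geq2).
$$
Let $\tilde\beta$ be supported within $2\ep$ of $\zeta$ and equal $1$ on
$\supp\beta$.  By Poisson summation and nonstationary phase, if $\ep$ is
small then the convolution kernel of $e^{-it'F(D)}\tilde\beta_\lambda$ is
$O(\lambda^{-\infty})$ at distance more than $\delta$ from
$t'\omega/h+t'\lambda X$.  We apply this to Duhamel's formula
$$
\beta_\lambda v=e^{-itF(D)}\beta_\lambda v
+i\int_0^te^{-it'F(D)}\beta_\lambda f\,dt'.
$$
For $\chi$ supported within $\delta$ of $x_2$, it gives
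$$
\norm{\chi\beta_\lambda v}\leq C\norm{\chi_1\beta_\lambda v}
+C\lambda^{-1}\norm{\chi_2\beta_\lambda f}+O(\lambda^{-\infty}).
$$
Here $\chi_1$ and $\chi_2$ equal $1$ within $5\delta$ of $x_1$ and $T$
respectively, and are supported within $6\delta$ of them.  Squaring and
integrating shows that $v$ is $s$-regular at $(x_2,\zeta)$.  This completes
the induction and proves (i).

For (ii) we may assume $Z\neq\emptyset$.  Choose invariant subtori
$T_j\subset Z$ of dimension at least two, with dense union in $Z$, each
occurring infinitely often in the sequence.  The characters constant on
$T_j$ form a subgroup $\Gamma_j\subset\Lambda$ of rank at most $n-2$.  Take
a smooth $g_j$ with spectrum in $\Gamma_j$, equal to $1$ within $1/(2j)$ of
$T_j$ and supported within $1/j$ of it.

Since $\Phi$ in \eqref{Phi} is a local diffeomorphism and $\Gamma_j$ does
not span $\omega^\perp$, there is $\xi_j$ with
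$$
0<|\xi_j|<1/j,\qquad p(\xi_j)=0,\qquad\nabla p(\xi_j)\cdot\Gamma_j=0.
$$
For small $h$ choose $\eta\in\ZZ^n+\kappa(h)$ with
$|h\eta-\xi_j|\leq\sqrt n\,h$.  Set $c=p(h\eta)/h$, which is bounded
uniformly in $j$ and $h$.  Then $F(\eta+m)=O(\ang m^2)$ for
$m\in\Gamma_j$.  Hence
$$
v=j^n|\eta|^{-k}e^{i\eta\cdot x}g_j
$$
satisfies $\norm v+\norm{Lv}\leq C_jh^k$, with $C_j$ independent of $h$.

Now choose $h=h_j\downarrow0$ so small that the following hold.  First,
$C_j\leq\min(\gamma(h_j),h_j^{-k})$.  Second, the part of $v$ with spectrum
outside $\{|h_j\eta'|\leq2/j\}$ has $H^k$ norm at most $h_j^j$.  Third, for
all smooth $\chi$,
$$
\big|\norm{\chi v}_{H^k}-j^n\norm{\chi g_j}\big|\leq j^{-1}\norm\chi_{C^k}.
$$
Then $u=U^*v$ is bounded and $(P-hc)u=O(\gamma(h)h^{k+2})$.

If $\supp\chi$ misses $Z$, then $\chi g_j=0$ for large $j$, and
\eqref{model} holds.  If $\chi$ is nonzero at a point of $Z$, then it is
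nonzero at a point of one of the subtori.  So
$j^n\norm{\chi g_j}\geq j^{n/2}/C$ for infinitely many $j$, and
\eqref{model} fails when $\phi=1$ near $0$.  Therefore
$\lag\setminus\Slag^k(u)=Z$.\qed

\end{document}
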